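\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}{\paragraph{Proof}}{\hfill$\square$\par\medskip}
\newenvironment{pfthm}{\paragraph{Proof of main theorem}}{\hfill$\square$\par\medskip}

\title{Extending the Barlow surface\\to a Calabi--Yau threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

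\begin{document}
\maketitle

\begin{abstract}
We construct a simply connected Calabi--Yau threefold with an ample line bundle that has only one section. This answers a question of Liu, also posed by H\"oring and Secci. The threefold has Picard number $1$, degree $1$ and $h^{2,1}=7$, and the section vanishes on a smooth simply connected Godeaux surface.
\end{abstract}

\section{Introduction}

Let $Z$ be a Calabi--Yau threefold, by which we mean a smooth complex projective threefold with trivial canonical bundle and $H^1(\Oh_Z)=H^2(\Oh_Z)=0$. A smooth ample divisor $S\subset Z$ is called a \emph{rigid ample surface} if $h^0(Z,\Oh_Z(S))=1$. By adjunction, $K_S$ is then ample and $p_g(S)=q(S)=0$, and the Lefschetz theorem gives $\pi_1(S)=\pi_1(Z)$. So if $Z$ is simply connected, $S$ has to be one of the rare simply connected surfaces of general type with $p_g=0$.

The first such surface was found by Barlow \cite{Ba}. Its canonical model is a quotient $S_0=Y/G$, where $G$ is the dihedral group of order $10$ and $Y\subset\PP(1^4,2^5)$ is a double cover of a quintic surface. The equation of the quintic is the determinant of a symmetric $5\times5$ matrix in $x_1,\dots,x_4$, five of whose entries are zero. If we replace these entries by multiples of a new variable $x_0$, then $Y$ becomes a hyperplane section of a Calabi--Yau threefold on which $G$ still acts:
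\[
\begin{array}{ccccc}
Y&\subset&X&\subset&\PP(1^5,2^5)\\
\downarrow&&\downarrow&&\\
S_0=Y/G&\subset&Z_0=X/G.&&
\end{array}
\]
The only invariant linear form is $x_0$, so $S_0$ does not move in $Z_0$. However, $Z_0$ is singular along a curve, and $S_0$ has four nodes where it meets this curve. The curve turns out to have genus $2$, which allows us to smooth $Z_0$ and $S_0$ together.

\begin{mainthm}\label{thm!main}
There is a $7$-parameter family of simply connected Calabi--Yau threefolds $Z$ with $\Pic Z=\ZZ H$, where $H$ is ample and
\[
h^0(Z,H)=1,\qquad H^3=1,\qquad c_2(Z)\cdot H=10,\qquad h^{2,1}(Z)=7.
\]
The unique divisor $S\in|H|$ is a smooth simply connected surface with $p_g=0$ and $K^2=1$, and it is a deformation of the Barlow surface. In particular, $S$ is a rigid ample surface in a simply connected Calabi--Yau threefold.
\end{mainthm}

Rigid ample surfaces were introduced by Beauville \cite{Be}, who gave examples with $K^2=1,2$ and fundamental groups of order $5$, $8$ and $9$. Examples with $K^2=3$ and fundamental group of order $16$ are due to Neves and Pignatelli \cite{NP} and to Bini, Favale, Neves and Pignatelli \cite{BFNP}. All of these are free quotients, and it is the fundamental group that cuts the number of sections down to one. Liu \cite[Question~3.1]{Liu} asked whether a simply connected example exists. H\"oring and Secci \cite[Problem~1.6]{HS} ask the same without requiring the divisor to be smooth. The theorem answers both questions. It also shows that the bound $h^0(L)\ge1$ for an ample line bundle $L$ on a Calabi--Yau threefold is sharp in the simply connected case.

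These questions arose from the problem, going back to Fujita \cite{Fu} and K\"uchle \cite{Ku}, of whether some smooth Fano fourfold has $h^0(-K)=2$. A smooth anticanonical divisor on such a fourfold would be a simply connected Calabi--Yau threefold carrying an ample line bundle with one section. Our theorem shows that this observation alone cannot exclude the fourfold. We do not decide whether it exists.

The proof is in Section~\ref{sec!extend}. The threefold $X$ is a special member of the family of double quintic symmetroids of Hosono and Takagi \cite{HT1,HT2}. Members with a free action of $\ZZ/5$ were considered by McGovern \cite{McG}. Extending a symmetric determinantal variety by inserting a variable in its matrix is a familiar device; see for instance \cite{Co} for quartics. The smoothing of curves of $A_1$ singularities on Calabi--Yau threefolds was studied by Gross \cite[Theorem~1.3]{Gr} and by Katz, Morrison and Plesser \cite{KMP}. Our work consists in showing that $X$ can be smooth in spite of the dihedral symmetry, finding the fixed locus, and carrying the surface along in the smoothing. No computer calculation is needed, but we do not obtain equations for $Z$.

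If we divide by a single reflection instead of $G$, the same construction gives a second family.

\begin{thm}\label{thm!five}
There is a $17$-parameter family of simply connected Calabi--Yau threefolds with Picard group $\ZZ H$, $H^3=5$, $c_2\cdot H=26$ and $h^{2,1}=17$.
\end{thm}

This is proved in Section~\ref{sec!five}.

\section{Double quintic symmetroids}\label{sec!symm}

This section fixes notation and states the two results that we take from the literature, Theorems~\ref{thm!HT} and~\ref{thm!barlow}.

\subsection{Regular systems of quadrics}

Let $V=\CC^5$, and let $P\subset S^2V^*$ be a linear space of symmetric matrices, of dimension $d=4$ or $5$. Following Catanese \cite{Ca}, define $X_P\subset\PP(1^d,2^5)$ by the equations
\begin{equation}\label{eq!double}
My=0,\qquad \adj M=yy^t\qquad(M\in P,\ y\in V),
\end{equation}
where $M$ has weight $1$, $y$ has weight $2$ and $\adj M$ is the matrix of cofactors. Forgetting $y$ gives a finite map from $X_P$ onto the quintic $\det M=0$. There are two points over a matrix of rank $4$, corresponding to the two rulings of the quadric, and there is one point over a matrix of lower rank.

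A \emph{bad triple} for $P$ consists of nonzero elements $M\in P$ and $u,v\in V$ such that
\[
Mu=Mv=0\qquad\text{and}\qquad u^tM'v=0\ \text{ for all }M'\in P.
\]
We call $P$ \emph{regular} if it has no bad triple (compare \cite{HT1}). This is an open condition on $P$, because bad triples up to scalars form a projective variety.

\begin{lem}\label{lem!regular}
(I) A nonzero matrix $M\in P$ with kernel $K$ belongs to no bad triple if and only if $\dim K\le2$ and the restriction map $P\to S^2K^*$ is onto.

\noindent(II) If $P$ is regular, then $X_P$ is smooth of dimension $d-2$.
\end{lem}

\begin{pf}
A bad triple containing $M$ amounts to a nonzero product $u\cdot v\in S^2K$ that is annihilated by $P$. If $\dim K\le2$, every element of $S^2K$ is a product, and (I) follows. Otherwise choose a $3$-dimensional subspace $K'\subset K$. Since $M$ vanishes on $K'$, the image of $P$ in the $6$-dimensional space $S^2K'^*$ has dimension at most $4$. Its annihilator contains a pencil of conics, and so contains a degenerate conic, which is a product. This proves (I).

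For (II), work near a matrix $M$ of corank $r=1$ or $2$. A change of basis of determinant $1$, depending regularly on the point of $P$, puts the nearby matrices in the form $\diag(A,B)$. Here $A$ is invertible and $B$ is an $r\times r$ block vanishing at $M$. The differential of $B$ at $M$ is the restriction map of (I), so the entries of $B$ are part of a system of local coordinates on $P$. Equations (\ref{eq!double}) become $y=(0,y')$ and
\[
By'=0,\qquad \det A\cdot\adj B=y'y'^t.
\]
For $r=1$ these say that $B=0$ and $y'^2=\det A$. For $r=2$ the second equation eliminates the three entries of $B$, and it implies the first. In both cases the affine cone is smooth of dimension $d-1$. Finally, $\CC^*$ acts freely on the cone away from the origin, since $M\ne0$ there.
\end{pf}

\begin{thm}[{\cite[Propositions 3.11, 3.12]{HT1}, \cite[Proposition 2.4.1]{HT2}}]\label{thm!HT}
For general $P$ of dimension $5$, the variety $X_P$ is a Calabi--Yau threefold with
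\[
h^{1,1}=1,\qquad h^{2,1}=26,\qquad \Oh(1)^3=10,\qquad c_2\cdot\Oh(1)=40.
\]
\end{thm}

By Lemma~\ref{lem!regular}, the $X_P$ with $P$ regular form a smooth projective family over a connected open subset of the Grassmannian. Therefore the theorem holds for every regular $P$ of dimension $5$. Riemann--Roch gives $h^0(\Oh(1))=5$, so that $H^0(X_P,\Oh(1))=P^*$.

\subsection{A dihedral matrix}

We index coordinates and basis vectors $e_i$ by $\ZZ/5$. For parameters $\la=(a_i,b_i,c_i)_{i=1,2,3}\in\CC^9$, put
\begin{equation}\label{eq!matrix}
M(x)=\begin{pmatrix}
a_1x_0&c_2x_1&b_2x_2&b_2x_3&c_2x_4\\
c_2x_1&b_1x_2&b_3x_3&c_3x_4&a_2x_0\\
b_2x_2&b_3x_3&c_1x_4&a_3x_0&c_3x_1\\
b_2x_3&c_3x_4&a_3x_0&c_1x_1&b_3x_2\\
c_2x_4&a_2x_0&c_3x_1&b_3x_2&b_1x_3
\end{pmatrix}.
\end{equation}
The $(i,j)$ entry is a multiple of $x_{i+j}$, with the same coefficient as the $(-i,-j)$ entry. Let $P$ be the space of all the $M(x)$, let $P'\subset P$ be the hyperplane $x_0=0$, and write
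\[
X=X_P,\qquad Y=X_{P'}=X\cap\{x_0=0\}.
\]
We also write bad triples as $(x,u,v)$.

Let $\zeta$ be a primitive fifth root of unity, and define
\[
\sigma\colon(x_k,y_i)\mapsto(\zeta^kx_k,\zeta^{-i}y_i),\qquad
\tau\colon(x_k,y_i)\mapsto(x_{-k},-y_{-i}).
\]
We have $M(\sigma x)=DM(x)D$ and $M(\tau x)=TM(x)T$, where $D=\diag(\zeta^i)$ and $T$ is the permutation matrix of $i\mapsto-i$. Both have determinant $1$. Hence the dihedral group $G=\langle\sigma,\tau\rangle$ of order $10$ acts on $X$ and $Y$, with a linearisation of $\Oh(1)$, and it permutes the bad triples.

The fixed locus of $\tau$ in $\PP^4$ consists of a plane and a line,
\[
\Pi=\{x_4=x_1,\ x_3=x_2\},\qquad \Lambda=\{x_0=x_1+x_4=x_2+x_3=0\}.
\]
We say that $x$ is \emph{special} if it lies in a translate of $\Pi$ under $G$, that is, if
\begin{equation}\label{eq!special}
x_4=\eps x_1,\qquad x_3=\eps^2x_2\qquad\text{for some $\eps$ with }\eps^5=1.
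\end{equation}

\subsection{The Barlow surface}

The following is due to Catanese \cite{Ca} and Barlow \cite{Ba}. It is stated with the same matrix and group action as ours in \cite[Section~2]{BBKS}.

\begin{thm}\label{thm!barlow}
For general $b_i,c_i$, the singular locus of the quintic surface $\det M(0,x_1,\dots,x_4)=0$ consists of $20$ nodes. The surface $Y$ is smooth and simply connected, and it is a double cover of the quintic branched exactly at the nodes. The quotient $Y/G$ has four nodes, and its minimal resolution is simply connected.
\end{thm}

This resolution is the (determinantal) Barlow surface.

\begin{cor}\label{cor!surface}
For general $\la$, there is no bad triple for $P$ with $x_0=0$.
\end{cor}

\begin{pf}
Such a triple would be bad for $P'$, so we check the criterion of Lemma~\ref{lem!regular}(I) for $P'$. At a smooth point of the quintic, the kernel $K$ is a line, and the restriction $P'\to S^2K^*$ is a nonzero multiple of the differential of the determinant. At a node, $\dim K\ge2$ because the cover is branched there, and $\dim K\le2$ because the multiplicity is at least $\dim K$. The tangent cone is the pullback of the determinant on $S^2K^*$. It has rank $3$, so the restriction is onto.
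\end{pf}

\section{Extending and smoothing the Barlow surface}\label{sec!extend}

The main theorem rests on two results. We state them and deduce the theorem, and then prove them in the subsections that follow. The first describes the extension.

\begin{thm}\label{thm!extend}
Let $\la$ be general.

\noindent(I) The space $P$ is regular. Thus $X$ is a Calabi--Yau threefold with the invariants of Theorem~\ref{thm!HT}.

\noindent(II) The group $\langle\sigma\rangle$ acts freely on $X$. The fixed locus of $\tau$ is a smooth connected curve $C$ of genus $2$, which lies over $\Pi$ and meets $Y$ transversally in four points.
\end{thm}

The second result smooths the quotient. We allow two groups, so that we can use it again in Section~\ref{sec!five}.

\begin{thm}\label{thm!smooth}
Let $\la$ be general, let $\Gamma$ be $G$ or $\langle\tau\rangle$, and put $Z_0=X/\Gamma$ and $S_0=Y/\Gamma$. There is a flat projective deformation $S_t\subset Z_t$ of $S_0\subset Z_0$ over a disc, with the following properties for $t\ne0$.

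\noindent(I) $Z_t$ is a Calabi--Yau threefold with
\[
h^{1,1}(Z_t)=1,\qquad h^{2,1}(Z_t)=\dim H^{2,1}(X)^\Gamma+3.
\]

\noindent(II) $S_t$ is a smooth ample divisor, diffeomorphic to the minimal resolution of $S_0$, and
\[
S_t^3=10/|\Gamma|,\qquad h^0(Z_t,\Oh(S_t))=\dim\langle x_0,\dots,x_4\rangle^\Gamma.
\]
\end{thm}

\begin{pfthm}
Apply Theorem~\ref{thm!smooth} with $\Gamma=G$, and put $Z=Z_t$, $S=S_t$ and $H=\Oh_Z(S)$ for some $t\ne0$. The invariant linear forms are the multiples of $x_0$, so $h^0(H)=1$. Also $H^3=1$. By Kodaira vanishing and Riemann--Roch,
\[
1=\tfrac16H^3+\tfrac1{12}c_2\cdot H,
\]
so $c_2\cdot H=10$. The surface $S$ is a smoothing of the nodal Barlow surface. Adjunction gives $K_S^2=1$ and $p_g(S)=0$.

By Theorem~\ref{thm!barlow}, $S$ is simply connected, and hence so is $Z$ by the Lefschetz hyperplane theorem. Therefore $\Pic Z=H^2(Z,\ZZ)$ is torsion free of rank $1$. It is generated by $H$, because $H^3=1$.

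To find $h^{2,1}$, note that $G$ acts trivially on the even cohomology of $X$, which has total dimension $4$, and that $H^1(X)=H^5(X)=0$. The Lefschetz fixed point formula shows that the trace of $g\in G$ on $H^3(X,\CC)$ is $4-e(X^g)$. By Theorem~\ref{thm!extend}, this is
\begin{equation}\label{eq!traces}
54\ \text{ for the identity},\qquad 4\ \text{ for a rotation},\qquad 6\ \text{ for a reflection}.
\end{equation}
So $H^3(X,\CC)^G$ has dimension $(54+4\cdot4+5\cdot6)/10=10$. A reflection acts with eigenvalues $1,-1,-1$ on the tangent space at a fixed point, so it preserves the holomorphic $3$-form. Since reflections generate $G$, the $3$-form is invariant. Thus $\dim H^{2,1}(X)^G=4$ and $h^{2,1}(Z)=7$.

The Kuranishi space of $Z$ is smooth of dimension $7$. Since $H^2(\Oh_Z)=0$ and $H^1(Z,H)=0$, the line bundle $H$ and its section extend to all small deformations, and these again have the stated properties.
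\end{pfthm}

\begin{rmk}\rm
Catanese and LeBrun \cite{CL} proved that the Barlow surface deforms to a surface with ample canonical class. The surfaces $S$ are special among such deformations: they depend on at most $7$ parameters, while every component of the moduli space has dimension at least $10\chi-2K^2=8$.
\end{rmk}

\subsection{The invariant plane}\label{sec!plane}

Write $V=V^+\oplus V^-$ for the eigenspaces of $T$, with bases $e_0$, $e_1+e_4$, $e_2+e_3$ and $e_1-e_4$, $e_2-e_3$. For $x\in\Pi$ these spaces are orthogonal with respect to $M(x)$, so $M(x)=M^+(x)\oplus M^-(x)$. We obtain a cubic and a conic in $\Pi$,
\[
E\colon\det M^+=0,\qquad Q\colon\det M^-=0.
\]
We also put
\[
F_k(u,v)=u^tM(e_k)v,
\]
so that every bad triple satisfies $F_k(u,v)=0$ for all $k$.

\begin{lem}\label{lem!plane}
For general $\la$, the curves $E$ and $Q$ are smooth and meet transversally in six points, and there is no bad triple with $x$ special.
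\end{lem}

\begin{pf}
By symmetry we need only consider $x\in\Pi$. All the assertions are open conditions on $\la$, so one example is enough. Take
\[
a=(6,1,1),\qquad b=(0,0,1),\qquad c=(1,1,0).
\]
In the coordinates $x_0,x_1,x_2$ on $\Pi$,
\[
M^+=2\begin{pmatrix}3x_0&x_1&0\\x_1&x_0&x_2\\0&x_2&x_0+x_1\end{pmatrix},\qquad
M^-=2\begin{pmatrix}-x_0&x_2\\x_2&x_1-x_0\end{pmatrix}.
\]
The two curves are
\[
E\colon 3x_0x_2^2=(x_0+x_1)(3x_0^2-x_1^2),\qquad Q\colon x_2^2=x_0(x_0-x_1),
\]
and both are smooth. With $x_0=1$, their intersection is given by
\[
x_2^2=1-x_1,\qquad x_1(x_1-2)(x_1+3)=0.
\]
This consists of six distinct points, so by B\'ezout's theorem it is the whole intersection and is transversal.

Since $E$ is smooth, $M^+$ has a $1$-dimensional kernel $\langle u\rangle$ at each point of $E$, and the tangent line there is $\{x'\in\Pi:u^tM(x')u=0\}$. The same holds for $Q$ and the kernel $\langle v\rangle$ of $M^-$. So the criterion of Lemma~\ref{lem!regular}(I) is satisfied away from $E\cap Q$.

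At a point of $E\cap Q$ the kernel is $K=\langle u,v\rangle$. By transversality, the $M(x')$ with $x'\in\Pi$ restrict to all the diagonal forms on $K$. It remains to find some $k$ with $F_k(u,v)\ne0$. The kernel vectors are
\[
u=\bigl(-\tfrac13x_1(1+x_1),\,1+x_1,\,-x_2,\,-x_2,\,1+x_1\bigr),\qquad v=(0,x_2,1,-1,-x_2).
\]
We find $F_2=u_3v_4+u_4v_3=-2x_1$, which settles the four points with $x_1\ne0$. At the other two, $F_4=u_2v_2+u_0v_4=-x_2\ne0$.
\end{pf}

\subsection{Proof of Theorem~\ref{thm!extend}(I)}

Consider the function
\[
\Phi(\la,x,u,v)=u^tM(x)v=\sum_kx_kF_k(u,v).
\]
Let $W\subset\CC^9\times(\CC^5\setminus0)^3$ be the locus where its derivatives in $x$, $u$ and $v$ all vanish. The fibre of $W$ over $\la$ is the set of bad triples, and $\Phi=0$ on $W$.

Suppose that some irreducible component of $W$ dominates $\CC^9$. At a general point of this component, the projection to $\CC^9$ is a submersion. As $d\Phi$ vanishes on the tangent space of the component, the nine derivatives of $\Phi$ in $\la$ must vanish at this point too. We may assume that all the parameters are nonzero. By Corollary~\ref{cor!surface} and Lemma~\ref{lem!plane}, we may also assume that $x_0\ne0$ and that $x$ is not special. We derive a contradiction.

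\paragraph{Step 1.} \emph{No nonzero vector $w\in\ker M(x)$ lies in $\langle e_1,e_4\rangle$ or in $\langle e_2,e_3\rangle$.}

If $w\in\langle e_1,e_4\rangle$, the equations $M(x)w=0$ are
\begin{gather*}
b_1x_2w_1+a_2x_0w_4=0,\qquad a_2x_0w_1+b_1x_3w_4=0,\\
b_3x_3w_1+c_3x_1w_4=0,\qquad c_3x_4w_1+b_3x_2w_4=0,\qquad x_1w_1+x_4w_4=0.
\end{gather*}
The first two show that $w_1,w_4,x_2,x_3$ are nonzero and that $x_3=\rho^{-2}x_2$, where $\rho=w_4/w_1$. The next two give $x_4=\rho^4x_1\ne0$, and the last gives $\rho^5=-1$. So (\ref{eq!special}) holds with $\eps=\rho^4$, which is excluded.

If $w\in\langle e_2,e_3\rangle$, the same calculation with $\rho=w_3/w_2$ gives $x_4=\rho^2x_1$, $x_3=\rho^4x_2$ and $\rho^5=-1$. Then (\ref{eq!special}) holds with $\eps=\rho^2$.

\paragraph{Step 2.} \emph{The equations.}

Since $x_0\ne0$, the derivatives of $\Phi$ in $a_1,a_2,a_3$ give
\[
u_0v_0=0,\qquad u_1v_4+u_4v_1=0,\qquad u_2v_3+u_3v_2=0.
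\]
Exchanging $u$ and $v$ if necessary, we assume that $v_0=0$. By Step 1, both $(v_1,v_4)$ and $(v_2,v_3)$ are nonzero. Hence there are scalars $\al,\gam$ with
\[
(u_1,u_4)=\al(v_1,-v_4),\qquad (u_2,u_3)=\gam(v_2,-v_3).
\]
Substituting in the $F_k$, we obtain
\begin{equation}\label{eq!F}
\begin{aligned}
0=F_2&=b_1\al v_1^2+b_2u_0v_2-b_3(\al+\gam)v_3v_4,\\
0=F_3&=-b_1\al v_4^2+b_2u_0v_3+b_3(\al+\gam)v_1v_2,\\
0=F_4&=c_1\gam v_2^2+c_2u_0v_4+c_3(\al-\gam)v_1v_3,\\
0=F_1&=-c_1\gam v_3^2+c_2u_0v_1-c_3(\al-\gam)v_2v_4.
\end{aligned}
\end{equation}
The derivatives of $\Phi$ in $b_i$ and $c_i$ give
\begin{align}
\al(x_2v_1^2-x_3v_4^2)&=0,&\gam(x_4v_2^2-x_1v_3^2)&=0,\label{eq!d1}\\
u_0(x_2v_2+x_3v_3)&=0,&u_0(x_1v_1+x_4v_4)&=0,\label{eq!d2}\\
(\al+\gam)(x_3v_1v_2-x_2v_3v_4)&=0,&(\al-\gam)(x_4v_1v_3-x_1v_2v_4)&=0.\label{eq!d3}
\end{align}

\paragraph{Step 3.} \emph{The case $u_0=0$.}

Step 1 applied to $u$ gives $\al\gam\ne0$. If $v_1=0$, then $F_3=0$ forces $v_4=0$. If $v_4=0$, then $F_2=0$ forces $v_1=0$. So $v_1v_4\ne0$, and the same two equations then show that $v_2v_3\ne0$.

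Put $\eta=v_4/v_1$ and $\theta=v_3/v_2$. From $F_2=F_3=0$ we get $\eta^3\theta=1$, and from $F_4=F_1=0$ we get $\eta=\theta^3$. Thus $\theta^{10}=1$. Now (\ref{eq!d1}) says that
\[
x_4=\theta^2x_1,\qquad x_3=\eta^{-2}x_2=\theta^4x_2.
\]
So $x$ is special, a contradiction.

\paragraph{Step 4.} \emph{The case $u_0\ne0$.}

By (\ref{eq!d2}) we can write
\[
(x_1,x_4)=\xi(v_4,-v_1),\qquad (x_2,x_3)=\psi(v_3,-v_2).
\]
Here $(\xi,\psi)\ne0$, because $M(e_0)$ is invertible. Also $(\al,\gam)\ne0$, since otherwise $F_2=F_3=0$ would give $v_2=v_3=0$. Define
\[
R_1=v_1^2v_3+v_2v_4^2,\qquad R_2=v_1v_2^2+v_3^2v_4.
\]
The combinations $v_3F_2-v_2F_3$ and $v_1F_4-v_4F_1$ of (\ref{eq!F}) give
\begin{equation}\label{eq!R}
b_1\al R_1-b_3(\al+\gam)R_2=0,\qquad c_1\gam R_2+c_3(\al-\gam)R_1=0,
\end{equation}
while (\ref{eq!d1}) and (\ref{eq!d3}) become
\[
\psi\al R_1=\psi(\al+\gam)R_2=0,\qquad \xi\gam R_2=\xi(\al-\gam)R_1=0.
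\]

We claim that $R_1=R_2=0$. Suppose first that $\psi\ne0$. If $R_1\ne0$, then $\al=0$, so $\gam\ne0$ and $R_2=0$. This contradicts the second equation of (\ref{eq!R}). Hence $R_1=0$, and that equation gives $\gam R_2=0$. Together with $(\al+\gam)R_2=0$, this forces $R_2=0$.

Suppose instead that $\xi\ne0$. If $R_2\ne0$, then $\gam=0$, so $\al\ne0$ and $R_1=0$. This contradicts the first equation of (\ref{eq!R}). Hence $R_2=0$, and that equation gives $\al R_1=0$. Together with $(\al-\gam)R_1=0$, this forces $R_1=0$. The claim is proved.

If one of $v_1,v_4$ were zero, the other would be nonzero, and $R_1=R_2=0$ would give $v_2=v_3=0$. So $v_1v_4\ne0$, and then $R_1=0$ shows that $v_2v_3\ne0$. With $\eta$ and $\theta$ as in Step 3, the equations $R_1=R_2=0$ read $\theta=-\eta^2$ and $\eta\theta^2=-1$. Therefore $\eta^5=-1$, and
\[
x_4=-\eta^{-1}x_1,\qquad x_3=-\theta^{-1}x_2=\eta^{-2}x_2.
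\]
This is (\ref{eq!special}) with $\eps=-\eta^{-1}$, which is again a contradiction.

We conclude that $W$ does not dominate $\CC^9$, so $P$ is regular for general $\la$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm!extend}(II)}

The fixed points of a nontrivial rotation in $\PP^4$ are the coordinate points. The matrices $M(e_k)$ are invertible, so $\langle\sigma\rangle$ acts freely on $X$.

A fixed point $(x,y)$ of $\tau$ has $x\in\Lambda$ or $x\in\Pi$. If $x\in\Lambda$, then $V^+$ and $V^-$ are isotropic for $M(x)$, so the rank of $M(x)$ is even and at most $4$. It equals $4$ by regularity, and the kernel lies in $V^+$. So $y$ is a nonzero vector of $V^+$. In weighted projective space we have
\[
\tau(x,y)=(-x,-y)=(x,-y)\ne(x,y).
\]
Thus there are no fixed points over $\Lambda$.

If $x\in\Pi$, then $(x,y)$ is fixed if and only if $y\in V^-$. We use Lemma~\ref{lem!plane}. Over $E\setminus Q$, the vector $y$ is nonzero and lies in $V^+$, so there are no fixed points. Over each point of $Q\setminus E$ there are two points of $X$, and both are fixed. Over each of the six points of $E\cap Q$ there is one point of $X$, with $y=0$, and it is fixed.

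The fixed locus $C$ is smooth because $X$ is. It has no isolated points, since $C\to Q$ is finite and the closure of the preimage of $Q\setminus E$ maps onto $Q$. Hence $C$ is a double cover of $Q\cong\PP^1$ with exactly six branch points. It is therefore connected of genus $2$, and $\Oh(1)$ has degree $4$ on it.

Near a point of $C\cap Y$, the smooth surface $Y$ has a $\tau$-invariant equation, namely $x_0/(x_1+x_4)$ or $x_0/(x_2+x_3)$. The differential of this equation is nonzero and invariant, so it does not vanish on the tangent line to $C$. Thus $C$ meets $Y$ transversally, in four points.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm!smooth}}

Smoothability alone is in the spirit of \cite{Gr}, and the count of the three extra moduli appears in \cite{KMP}. We give a direct argument on the Hilbert scheme, because we have to prescribe the deformation at the nodes of $S_0$.

\paragraph{The quotient.}
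Let $\pi\colon X\to Z_0$ be the quotient map. Two distinct reflections generate $G$, so their fixed curves are disjoint. Hence the singular locus of $Z_0$ is a copy of $C$. Along it, $Z_0$ is locally the product of $\CC^2/\pm1$ with a disc, that is, the hypersurface
\begin{equation}\label{eq!local}
z_1z_2-z_3^2=0\qquad\text{in $\CC^4$ with coordinates }z_1,z_2,z_3,s.
\end{equation}
The surface $S_0$ is smooth away from the four points where it meets $C$. At these points we can take $S_0=\{s=0\}$.

The group $\Gamma$ is generated by reflections, so it preserves the $3$-form of $X$. Thus $Z_0$ has trivial dualising sheaf, and $H^i(\Oh_{Z_0})=H^i(\Oh_X)^\Gamma=0$ for $i=1,2$. Since $C$ lies over $\Pi$, the involution $\tau$ acts trivially on the fibres of $\Oh_X(1)$ along $C$. So $\Oh_X(1)$ descends to an ample line bundle $H_0$ on $Z_0$, and the invariant section $x_0$ defines $S_0$. By Kodaira vanishing on $X$, positive multiples of $H_0$ have no higher cohomology.

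The sheaf $\cT^1=\mathcal{E}xt^1(\Omega_{Z_0},\Oh_{Z_0})$ is locally $\Oh/(z_1,z_2,z_3)$, so it is a line bundle on $C$. It is dual to the line bundle spanned by the quadratic form in (\ref{eq!local}). If $N_C$ is the normal bundle of $C$ in $X$, the conormal sheaf of $C$ in $Z_0$ is $S^2N_C^*$, and this quadratic form spans
\[
\ker\bigl(S^2(S^2N_C^*)\to S^4N_C^*\bigr)=(\det N_C^*)^{\otimes2}.
\]
Adjunction on $X$ gives $\det N_C=\omega_C$. Therefore
\begin{equation}\label{eq!T1}
\cT^1\cong\omega_C^{\otimes2},\qquad h^0(\cT^1)=3,\qquad h^1(\cT^1)=0.
\end{equation}

\paragraph{The Hilbert scheme.}
Embed $Z_0$ in $\PP=\PP^n$ by the complete linear system of a large multiple of $H_0$, and let $f\colon X\to\PP$ be the composite with $\pi$. The normal sheaf $\cN$ of $Z_0$ is locally free, and we have exact sequences
\[
0\to T_{Z_0}\to T_\PP|_{Z_0}\to\cN'\to0,\qquad 0\to\cN'\to\cN\to\cT^1\to0,
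\]
where $\cN'$ is the image of $T_\PP|_{Z_0}$ in $\cN$. The Euler sequence gives
\begin{equation}\label{eq!euler}
h^0(T_\PP|_{Z_0})=(n+1)^2-1,\qquad h^1(T_\PP|_{Z_0})=0,\qquad h^2(T_\PP|_{Z_0})=1.
\end{equation}

We have $T_{Z_0}=(\pi_*T_X)^\Gamma$, because both sheaves are reflexive and $\pi$ is \'etale in codimension $1$. So the map $H^2(T_{Z_0})\to H^2(T_\PP|_{Z_0})$ is the invariant part of
\[
H^2(X,T_X)\to H^2(X,f^*T_\PP).
\]
This last map is Serre dual to $H^1(X,f^*\Omega_\PP)\to H^1(X,\Omega_X)$, whose image contains the ample class $c_1(f^*\Oh(1))$. As $h^{1,1}(X)=1$, the dual map is onto. Hence $H^2(T_{Z_0})\to H^2(T_\PP|_{Z_0})$ is injective, and (\ref{eq!euler}) gives $H^1(\cN')=0$.

Together with (\ref{eq!T1}), this shows that
\[
H^1(\cN)=0\qquad\text{and}\qquad H^0(\cN)\to H^0(\cT^1)\ \text{ is onto}.
\]
Since $Z_0$ is a local complete intersection, the Hilbert scheme is smooth at $[Z_0]$. We have $H^0(T_{Z_0})=0$ and $H^1(T_{Z_0})\cong H^{2,1}(X)^\Gamma$, so its dimension there is
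\begin{equation}\label{eq!dim}
h^0(\cN)=(n+1)^2-1+\dim H^{2,1}(X)^\Gamma+3.
\end{equation}

\paragraph{The smoothing.}
The system $|2K_C|$ is base point free. Choose $\varphi\in H^0(\cT^1)$ with simple zeros, none of which lies on $S_0$. Lift $\varphi$ to $H^0(\cN)$, and choose a disc $\Delta$ in the Hilbert scheme with this tangent vector at the origin. Let $\cZ\to\Delta$ be the resulting family. We shrink $\Delta$ whenever necessary.

Since $H^2(\Oh_{Z_0})=0$, the line bundle $H_0$ extends to $\cZ$, and its restrictions $H_t$ are ample with $H_t^3=10/|\Gamma|$. Since $H_0$ has no higher cohomology, $h^0(H_t)$ is constant and the section $x_0$ extends. It defines a family of divisors $S_t\in|H_t|$. Note that
\[
H^0(Z_0,H_0)=H^0(X,\Oh(1))^\Gamma=\langle x_0,\dots,x_4\rangle^\Gamma.
\]

Near a point of $C$, the total space $\cZ$ is a hypersurface in $\CC^4\times\Delta$ deforming (\ref{eq!local}). If the point lies on $S_0$, we extend the coordinate $s$ to a local equation of the family $S_t$. The Morse lemma, with parameters $s$ and $t$, brings the equation of $\cZ$ to the form
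\[
z_1z_2-z_3^2=t\,h(s,t),
\]
where $h(s,0)$ represents $\varphi$ in the local trivialisation of $\cT^1$.

For $t\ne0$, a singular point of this fibre would satisfy $h=\partial h/\partial s=0$. These two functions have no common zero for $t=0$, and hence none for small $t$. As $C$ is compact, $Z_t$ is smooth for all small $t\ne0$.

Near a node of $S_0$, the surface $S_t$ is
\[
z_1z_2-z_3^2=t\,h(0,t),\qquad h(0,0)\ne0.
\]
So $S_t$ is smooth too. A smoothing of a nodal surface is diffeomorphic to its minimal resolution \cite{At}, and this proves (II).

\paragraph{The Hodge numbers.}
By semicontinuity, $H^1(\Oh_{Z_t})=H^2(\Oh_{Z_t})=0$. The relative dualising sheaf is trivial on $Z_0$, and $H^1(\Oh_{Z_0})=0$, so it is trivial on the nearby fibres. Hence $Z_t$ is a Calabi--Yau threefold.

Let $\cN_t$ be the normal bundle of $Z_t$ in $\PP$. For small $t$, we have $H^1(\cN_t)=0$, the dimension $h^0(\cN_t)$ is given by (\ref{eq!dim}), and (\ref{eq!euler}) holds with $Z_t$ in place of $Z_0$. The sequence
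\[
0\to T_{Z_t}\to T_\PP|_{Z_t}\to\cN_t\to0
\]
now gives
\[
h^{2,1}(Z_t)=h^1(T_{Z_t})=\dim H^{2,1}(X)^\Gamma+3,\qquad h^{1,1}(Z_t)=h^2(T_{Z_t})\le1.
\]
Since $Z_t$ is projective, $h^{1,1}(Z_t)=1$. This proves (I).\hfill$\square$

\section{Threefolds of degree $5$}\label{sec!five}

We finish by proving Theorem~\ref{thm!five}. Apply Theorem~\ref{thm!smooth} with $\Gamma=\langle\tau\rangle$, and put $H=\Oh(S_t)$ for some $t\ne0$. Then $H^3=5$. The invariant linear forms are spanned by $x_0$, $x_1+x_4$ and $x_2+x_3$, so $h^0(H)=3$, and Riemann--Roch gives $c_2\cdot H=26$.

By (\ref{eq!traces}), the space $H^3(X,\CC)^\tau$ has dimension $(54+6)/2=30$. Hence $\dim H^{2,1}(X)^\tau=14$ and $h^{2,1}(Z_t)=17$.

The surface $Y$ is simply connected and $\tau$ has fixed points on it, so $Y/\langle\tau\rangle$ is simply connected by Armstrong's theorem \cite{Ar}. Resolving nodes does not change the fundamental group. Therefore $S_t$ is simply connected, and so is $Z_t$ by the Lefschetz theorem. Its Picard group is then free of rank $1$, and $H$ is a generator because $5$ is cube free. As in the proof of the main theorem, these properties persist over the $17$-dimensional Kuranishi space.\hfill$\square$

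\end{document}
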